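\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bl}[1]{\cB^{[#1]}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\poly}{poly}

\title{Constructive non-commutative rank computation\\ without division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanyos, Qiao and Subrahmanyam proved that the non-commutative rank $r$ of a
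matrix space over any large enough field can be computed in deterministic
polynomial time, together with a shrunk subspace and a matrix of rank $rd$ in a
blow-up of size $d\leq r+1$. We give a short proof of their theorem from basic
linear algebra.

The new ingredient is a proof of the constructive regularity lemma, which rounds
the rank of a matrix in the $d$th blow-up up to a multiple of $d$. We mix the
matrix with its own cyclic shift until certain ranks become invariant under the
shift, and divisibility then follows by counting dimensions. The argument is the
same in every characteristic. It needs no division algebras, Galois extensions
or roots of unity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M(n,\F)$ be the space of $n\times n$ matrices over a field $\F$, and let
$\cB\leq M(n,\F)$ be a subspace with basis $B_1,\dots,B_m$. Edmonds' problem
\cite{Edm67} asks for the rank of $x_1B_1+\dots+x_mB_m$ when the variables
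commute. When they do not commute, the rank is taken over the free skew field,
and is called the \emph{non-commutative rank} $\ncrk(\cB)$. It can be bounded
from above and from below by the following two kinds of objects.

\paragraph{Shrunk subspaces.}
For $U\leq\F^n$, let $\cB(U)$ be the span of all $Bu$ with $B\in\cB$ and
$u\in U$. The subspace $U$ is \emph{$c$-shrunk} if $\dim\cB(U)\leq\dim U-c$.
By a theorem of Fortin and Reutenauer \cite[Theorem 1]{FR04},
\[
\ncrk(\cB)=n-\max\{c : \cB \text{ has a $c$-shrunk subspace}\}.
\]
We take this formula as the definition, so the free skew field plays no
further role.

\paragraph{Blow-ups.}
The \emph{$d$th blow-up} $\bl d=M(d,\F)\otimes\cB$ consists of the $d\times d$
block matrices with all blocks in $\cB$. Its \emph{standard basis} consists of
the matrices $E_{ij}\otimes B_k$, which have $B_k$ in block $(i,j)$ and zero
elsewhere. The coordinates of a matrix in this basis are its
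\emph{coefficients}. Every $A\in\bl d$ maps $U^d$ into $\cB(U)^d$. Hence
\begin{equation}\label{eq:weak}
\rk A\leq (n-c)d\qquad\text{whenever $\cB$ has a $c$-shrunk subspace.}
\end{equation}
So a matrix of rank $sd$ in $\bl d$ and an $(n-s)$-shrunk subspace together
prove that $\ncrk(\cB)=s$. They also prove that $s$ is the largest value of
$\rk(A)/d$ over all blow-ups.

\subsection{Outline of the algorithm in \cite{IQS18}}\label{sec:old}

Ivanyos, Qiao and Subrahmanyam \cite{IQS18}, building on \cite{IQS17}, find such
a pair in polynomial time. Starting from a matrix of rank $sd$ in $\bl d$, they
use three operations.

\paragraph{A: Incrementing the rank.} The second Wong sequence \cite{IKQS15}
gives either an $(n-s)$-shrunk subspace, or a matrix of rank greater than $sd'$
in a larger blow-up $\bl{d'}$.

\paragraph{B: Rounding up the rank.} The constructive regularity lemma raises
this rank to a multiple of $d'$.

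\paragraph{C: Reducing the blow-up.} Block rows and columns are deleted one pair
at a time, with a rounding after each deletion.

\medskip
Most of the work lies in B. A cyclic extension of a rational function field is
constructed from a Kummer extension and an Artin--Schreier--Witt tower. This
gives a central division algebra, into which the matrix is moved, and the result
is specialized back to $\F$. The roots of unity needed on the way are simulated
in a ring that may have zero divisors.

\subsection{Progress on non-commutative rank, and the present result}

Several other algorithms compute the number $\ncrk(\cB)$. Garg, Gurvits,
Oliveira and Wigderson \cite{GGOW16}, who preceded \cite{IQS18}, use operator
scaling in characteristic zero. Franks, Soma and Goemans \cite{FSG23} extend
that method to find shrunk subspaces. Hamada and Hirai \cite{HH21} use convex
optimization on CAT(0) spaces. Chatterjee, Ghosh, Gurjar, Raj and Thierauf
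\cite{CGGRT26} place the problem in NC by means of subspace designs. To our
knowledge, none of these methods by itself yields a matrix of rank exactly $rd$
with $d\leq r+1$.

The closest work is the simplification of \cite{IQS18} by Chatterjee and
Mukhopadhyay \cite{CM23}. They implement A by identity testing for
non-commutative branching programs, and keep the cyclic division algebras in B.
The existence form of the regularity lemma, that the maximum rank in $\bl d$ is
a multiple of $d$, has other proofs. Derksen and Makam \cite{DM18a} derive it
from Amitsur's universal division algebra, and the preprint \cite{Paz26} proves
divisibility using a semilinear map. Iwamasa's recent bounds on the blow-up size
\cite{Iwa26} again use division algebras.

We prove the main theorem of \cite{IQS18} in the following form.

\begin{theorem}\label{thm:main}
Let $\cB\leq M(n,\F)$ be given by a basis, where $|\F|=n^{\Omega(1)}$ (more than
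$6n^{11}$ elements suffice). A deterministic algorithm finds, in $n^{O(1)}$
arithmetic operations over $\F$, the number $r=\ncrk(\cB)$, a matrix of rank
$rd$ in $\bl d$ for some $d\leq\max(r,1)$, and an $(n-r)$-shrunk subspace of
$\F^n$. Over $\Q$, all intermediate and final data have size polynomial in the
input size, and the running time is polynomial.
\end{theorem}

\begin{remark}
The main theorem of \cite{IQS18} has $d\leq r+1$. That paper also reaches
$d\leq r-1$, by making an argument of Derksen and Makam \cite{DM17}
constructive. Section~\ref{sec:dm} recovers this refinement for $r\geq2$.
We make no claim of a better running time.
\end{remark}

\paragraph{Over small finite fields.}
The exponent $11$ is only a convenience of the proof.

\begin{corollary}\label{cor:small}
Let $\F$ be a finite field with $q\leq 6n^{11}$ elements. If $q>n$, the output
of Theorem~\ref{thm:main} can be found in deterministic polynomial time. For
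arbitrary $q$ the same holds with $d\leq g\max(r,1)$, where $g=O(1+\log_q n)$.
\end{corollary}

\paragraph{Techniques.}
Our contribution is the implementation of B. We unroll a matrix $A\in\bl d$ into
an infinite band matrix of period $d$. On average, the rank of its initial
segments grows by $\rho/d$ per block column, where $\rho\geq\rk A$ is a rank
attained in $\bl d$. If every block column adds the same amount to a long run of
its predecessors, then this average is an integer. We reach that situation by
repeatedly replacing $A$ with a linear combination of $A$ and its cyclic shift.

Some ingredients have antecedents. Expanding a matrix pencil into a block
Toeplitz matrix is classical \cite[Chapter XII]{Gan59}. The shift, and the
variable placed above the diagonal, imitate the usual matrix representation of a
cyclic algebra. That block columns have diminishing returns is also the source
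of the concavity in \cite{DM17}.

The scheme A--C is that of \cite{IQS18}, and our A and C are shortened versions
of the originals. The search in Lemma~\ref{lem:incr} is the second Wong sequence
\cite{FR04,IKQS15}, computed with a pseudo-inverse as in \cite{IKQS15}, and the
cyclic arrangement of its output comes from \cite{IQS17}. In C, a pigeonhole
choice removes the need for the nonsingular ``windows'' of \cite{IQS18}. Over
$\Q$, the coefficients are integers that gain $O(\log n)$ bits per update, so no
data reduction procedure is needed either.

\paragraph{Organization.}
Section~\ref{sec:prep} fixes the model and proves two facts on pencils.
Section~\ref{sec:band} introduces the band matrix, and Section~\ref{sec:reg}
deduces the regularity lemma. Section~\ref{sec:main} proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:small}. Section~\ref{sec:dm} treats
the bound $d\leq r-1$.

\section{Preparations on algorithmic issues}\label{sec:prep}

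Arithmetic operations include tests for zero. The algorithm has a set
$S\subseteq\F$ of $6n^{11}+1$ elements at its disposal; over $\Q$ we take
$S=\{0,1,\dots,6n^{11}\}$. Matrices in blow-ups are stored by their coefficients.

\paragraph{Choosing a point on a line.}
Whenever a scalar has to be chosen, we try all elements of $S$. The following
fact guarantees success.

\begin{fact}\label{fact:line}
Let $M(t)$ be a matrix whose entries are polynomials of degree at most one, and
let $\rho$ be its rank over $\F(t)$. Then $\rk M(c)\leq\rho$ for all $c\in\F$,
with equality for all but at most $\rho$ values of $c$.
\end{fact}

\begin{proof}
All minors of order $\rho+1$ vanish identically, and some minor of order $\rho$
is a nonzero polynomial of degree at most $\rho$.
\end{proof}

\paragraph{Directions that increase the rank.}
The next fact is also standard; see \cite[Lemma 2.2]{IKS10}.

\begin{fact}\label{fact:dir}
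Let $M$ and $Z$ be matrices of the same size over $\F$. If $Mv=0$ and
$Zv\notin\im M$ for some vector $v$, then the rank of $M+tZ$ over $\F(t)$
exceeds $\rk M$.
\end{fact}

\begin{proof}
Choose vectors $w_i$ such that the $Mw_i$ form a basis of $\im M$. The vectors
$(M+tZ)w_i$ and $Zv=(M+tZ)(v/t)$ lie in the image of $M+tZ$. They are independent
at $t=0$, hence over $\F(t)$.
\end{proof}

\section{Unrolling a block matrix}\label{sec:band}

Let $A=(A_{ij})\in\bl d$, where $0\leq i,j<d$. Subscripts of $A$ outside this
range are read modulo $d$. We attach three objects to $A$, each depending
linearly on it.
\begin{itemize}
\item The \emph{shift} $\sigma A\in\bl d$ has blocks
$(\sigma A)_{ij}=A_{i+1,j+1}$. Thus $\sigma^dA=A$.
\item The \emph{pencil} $A(z)$ is obtained by multiplying the blocks $A_{ij}$
with $0\leq i<j<d$ by a variable $z$. Let $\rho(A)$ be its rank over $\F(z)$.
Since $A(1)=A$, we have $\rk A\leq\rho(A)\leq nd$.
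\item The \emph{band matrix} $\widehat A$ has block rows and columns indexed by
$0,1,2,\dots$. Its $(i,j)$ block is $A_{ij}$ if $j\leq i<j+d$, and zero
otherwise. Let $h_k(A)$ be the rank of its first $k$ block columns. Only $k+d-1$
block rows matter for this rank.
\end{itemize}
For example, if $d=3$ then
\[
A(z)=\begin{pmatrix}
A_{00}&zA_{01}&zA_{02}\\ A_{10}&A_{11}&zA_{12}\\ A_{20}&A_{21}&A_{22}
\end{pmatrix},
\qquad
\widehat A=\begin{pmatrix}
A_{00}&&&&\\
A_{10}&A_{11}&&&\\
A_{20}&A_{21}&A_{22}&&\\
&A_{01}&A_{02}&A_{00}&\\
&&A_{12}&A_{10}&\ddots\\
&&&A_{20}&\ddots
\end{pmatrix}.
\]
Deleting the first $a$ block columns of $\widehat A$ leaves $a$ zero block rows
followed by the band matrix of $\sigma^aA$. Therefore
\begin{equation}\label{eq:shift}
\text{the block columns $a,\dots,a+k-1$ of $\widehat A$ have rank }
h_k(\sigma^aA).
\end{equation}

\begin{lemma}\label{lem:growth}
For every $N\geq1$ we have $N\rho(A)\leq h_{Nd}(A)\leq(N+1)\rho(A)$.
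\end{lemma}

\begin{proof}
Write $A(z)=L+zR$ and $\rho=\rho(A)$. If we group the block rows and columns of
$\widehat A$ in runs of $d$, then $\widehat A$ has $L$ on the diagonal, $R$ just
below it, and zero elsewhere. So $h_{Nd}(A)$ is the rank of the $\F$-linear map
$v\mapsto A(z)v$ on the vectors $v\in\F[z]^{nd}$ of degree less than $N$.

Choose $\rho$ columns of $A(z)$ that are independent over $\F(z)$. The map is
injective on the vectors supported on these $\rho$ coordinates, which gives the
lower bound. Next choose $\rho$ rows that span the row space of $A(z)$ over
$\F(z)$. The vector $A(z)v$ is determined by its entries in these rows, and each
of them has degree at most $N$. This gives the upper bound.
\end{proof}

From now on put
\[
N=nd+1,\qquad K=Nd .
\]
Call $A$ \emph{balanced} if neither $h_K(\sigma^aA)$ nor $h_{K+1}(\sigma^aA)$
depends on $a$.

\begin{lemma}\label{lem:balanced}
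If $A$ is balanced, then $d$ divides $\rho(A)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(A)$, $h_k=h_k(A)$ and $e=h_{K+1}-h_K$. By \eqref{eq:shift},
every block column $j\geq K$ adds exactly $e$ to the rank of the $K$ block
columns just before it. The amount that a block column adds to a set of columns
can only decrease when the set is enlarged. Hence $h_{j+1}-h_j\leq e$ for
$j\geq K$.

Now let $0\leq j<K$. Since $\sigma^KA=A$, the difference $h_{j+1}-h_j$ is also
the amount that block column $K+j$ adds to the block columns $K,\dots,K+j-1$.
These are among the $K$ block columns just before it, so $h_{j+1}-h_j\geq e$.

Summing gives $h_{2K}-h_K\leq eK\leq h_K$. With Lemma~\ref{lem:growth} for $N$
and $2N$, we obtain
\[
(N-1)\rho\;\leq\;h_{2K}-h_K\;\leq\;eNd\;\leq\;h_K\;\leq\;(N+1)\rho .
\]
Thus $|ed-\rho|\leq\rho/N<1$, and $\rho=ed$.
\end{proof}

\section{The constructive regularity lemma}\label{sec:reg}

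\begin{lemma}[Regularity of blow-ups]\label{lem:reg}
Suppose that $|S|>6n^2d^3$. Given $A\in\bl d$, we can find, in $\poly(n,d)$
arithmetic operations, a matrix in $\bl d$ whose rank is at least $\rk A$ and is
divisible by $d$.
\end{lemma}

\begin{proof}
Consider the $2d$ ranks $h_k(\sigma^aA)$ with $0\leq a<d$ and $k\in\{K,K+1\}$.
Each is the rank of a matrix with at most $n(K+1)$ columns. So their sum
$\Phi(A)$ is at most $D=2dn(K+1)\leq6n^2d^3$.

While $A$ is not balanced, replace it with $A_t=(1-t)A+t\,\sigma A$, where
$t\in S$ is chosen so that
\begin{equation}\label{eq:mix}
h_k(\sigma^aA_t)\geq\max\{h_k(\sigma^aA),\,h_k(\sigma^{a+1}A)\}
\qquad\text{for all $2d$ pairs $(a,k)$.}
\end{equation}
Such a $t$ exists. Indeed, the left side is the rank of a matrix of degree at
most one in $t$, and the two numbers on the right are its ranks at $t=0$ and
$t=1$. By Fact~\ref{fact:line}, each pair excludes at most $n(K+1)$ values of
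$t$, so at most $D<|S|$ values are excluded in all.

As $A$ is not balanced, one of the two periodic sequences
$a\mapsto h_k(\sigma^aA)$ is not constant, and therefore increases somewhere. By
\eqref{eq:mix}, $\Phi(A_t)>\Phi(A)$. So we reach a balanced matrix $A^*$ after
at most $D$ replacements.

Since $\rho(A)<N$, Lemma~\ref{lem:growth} gives
$\rho(A)=\lfloor h_K(A)/N\rfloor$. By \eqref{eq:mix} this number never decreases,
so $\rho(A^*)$ is at least the rank of the input. It is divisible by $d$ by
Lemma~\ref{lem:balanced}. Use Fact~\ref{fact:line} to choose $c\in S$ with
$\rk A^*(c)=\rho(A^*)$, and return $A^*(c)\in\bl d$.
\end{proof}

Some lower bound on $|\F|$ is necessary in this lemma \cite{DM18b}.

\section{Proof of the main theorem}\label{sec:main}

\subsection{The algorithm}

It remains to supply the operations A and C of Section~\ref{sec:old}.

\begin{lemma}[Incrementing the rank]\label{lem:incr}
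Suppose that $|S|>n^2d^2$. Given $A\in\bl d$ of rank $sd$, we can find, in
$\poly(n,d)$ arithmetic operations, either an $(n-s)$-shrunk subspace for $\cB$,
or a matrix of rank greater than $sd'$ in $\bl{d'}$ for some $d'\leq nd^2$.
\end{lemma}

\begin{proof}
Compute a matrix $G$ such that $AGw=w$ for all $w\in\im A$. We grow a list of
independent vectors in $\F^{nd}$, starting from a basis of $\ker A$. For each
listed vector $v$ and each standard basis element $X$ of $\bl d$, do the
following. If $Xv\notin\im A$, stop the search. Otherwise, if $GXv$ is outside
the span of the list, append it and record the pair $(v,X)$ that produced it.
The list never has more than $nd$ members.

Suppose first that all pairs $(v,X)$ are processed without a stop. Let $V$ be
the span of the list. Since $Xv=A(GXv)$ for every pair, all matrices of $\bl d$
map $V$ into $AV$. Since $\ker A\leq V$, we have $\dim AV=\dim V-(n-s)d$. Let
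$U\leq\F^n$ be spanned by the $d$ block components of all vectors in $V$, so
that $V\leq U^d$. Applying the matrices $E_{ij}\otimes B_k$ to $V$ shows that
$\cB(U)^d\leq AV$. Hence
\[
d\dim\cB(U)\leq\dim V-(n-s)d\leq d\dim U-(n-s)d,
\]
and $U$ is $(n-s)$-shrunk.

Suppose instead that the search stops. Following the records backwards gives
listed vectors $v_1,\dots,v_\ell$ and standard basis elements
$X_1,\dots,X_\ell$, with $\ell\leq nd$, such that
\[
Av_1=0,\qquad Av_{j+1}=X_jv_j\quad(1\leq j<\ell),\qquad
X_\ell v_\ell\notin\im A .
\]
Put $d'=\ell d$ and define $M,Z\in\bl{d'}$ and $v\in\F^{nd'}$ by
\[
M=\begin{pmatrix}A&&&\\-X_1&A&&\\&\ddots&\ddots&\\&&-X_{\ell-1}&A\end{pmatrix},
\qquad
Z=\begin{pmatrix}0&\cdots&0&X_\ell\\0&\cdots&0&0\\
\vdots&&\vdots&\vdots\\0&\cdots&0&0\end{pmatrix},
\qquad
v=\begin{pmatrix}v_1\\v_2\\\vdots\\v_\ell\end{pmatrix}.
\]
(If $\ell=1$, then $M=A$ and $Z=X_1$.) We have $Mv=0$, and the first $nd$ rows
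show that $Zv\notin\im M$. Also $\rk M\geq\ell\rk A=sd'$, because $M$ is block
triangular. These matrices have order $nd'\leq n^2d^2<|S|$. So
Facts~\ref{fact:dir} and~\ref{fact:line} give $t\in S$ with $\rk(M+tZ)>sd'$.
\end{proof}

\begin{lemma}[Reducing the blow-up]\label{lem:reduce}
Let $A\in\bl d$ have rank $sd$, where $d>s\geq1$. In $\poly(n,d)$ arithmetic
operations we can find a block row and a block column whose deletion leaves a
matrix in $\bl{d-1}$ of rank greater than $(s-1)(d-1)$.
\end{lemma}

\begin{proof}
Choose $sd$ independent rows, and delete a block row that contains at most $s$
of them. In the remaining matrix choose $s(d-1)$ independent columns. As
$s(d-1)<sd$, some block column contains at most $s-1$ of them; delete it. The
rank is now at least $s(d-1)-(s-1)$, which exceeds $(s-1)(d-1)$ because $d>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cB=0$, return $r=0$, the zero matrix with $d=1$, and $\F^n$. Otherwise start
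with $d=1$ and $A=B_1$, and run the following loop.
\begin{enumerate}
\item Replace $A$ with the output of Lemma~\ref{lem:reg}, and put $s=\rk(A)/d$.
\item If $d>s$, update $A$ and $d$ by Lemma~\ref{lem:reduce} and go to Step 1.
\item Apply Lemma~\ref{lem:incr}. If it finds a subspace $U$, return $s$, $A$
and $U$. Otherwise update $A$ and $d$ with its output and go to Step 1.
\end{enumerate}

\emph{Correctness.} On return, $A$ has rank $sd$, the subspace $U$ is
$(n-s)$-shrunk, and $d\leq s$. By \eqref{eq:weak}, $s=r$.

\emph{Number of operations.} The first value of $s$ is positive, and $s\leq n$
throughout. Step 1 rounds the rank up to a multiple of $d$. So $s$ does not
decrease after an update in Step 2, and it increases after an update in Step 3.
Thus Step 3 runs at most $n$ times. It is entered with $d\leq n$ and left with
$d\leq n^3$, while each update in Step 2 lowers $d$ by one. Hence there are
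$O(n^4)$ rounds, and $d\leq n^3$ in all of them. In particular $|S|>6n^{11}$
meets the hypotheses of Lemmas~\ref{lem:reg} and~\ref{lem:incr}.

\emph{Bit sizes over $\Q$.} The matrix $A$ is only ever replaced with
$(1-t)A+t\,\sigma A$, with $A(c)$, with $M+tZ$, or with a submatrix. Here
$t,c\in S$, and $M$ and $Z$ are assembled from $A$ and standard basis elements.
So the coefficients of $A$ remain integers, and each replacement multiplies
their largest absolute value by at most $2|S|$. There are polynomially many
replacements, so $A$ and all candidates for replacing it have polynomial size.
In Lemma~\ref{lem:incr}, the matrix $G$ and the basis of $\ker A$ are computed
once from $A$. Every listed vector arises from one of these basis vectors by at
most $nd$ multiplications by matrices $GX$, so it has polynomial size too. All
other computations are Gaussian eliminations on these data, which take
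polynomial time over $\Q$ \cite{Edm67}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:small}: small finite fields}

As in \cite{IQS18}, we pass to an extension field and come back. Let $g$ be
least with $q^g>6n^{11}$. The extension $\E$ of $\F$ of degree $g$ has $n^{O(1)}$
elements, so it can be constructed by exhaustive search. Theorem~\ref{thm:main}
over $\E$ gives a matrix $A$ of rank $sd$ with coefficients in $\E$, where
$d\leq\max(s,1)$, and an $(n-s)$-shrunk subspace $U'\leq\E^n$.

If $q>n$, fix a nonzero minor of $A$ of order $sd$. As a function of any one
coefficient it is a nonzero polynomial of degree at most $n$, since that
coefficient occurs in at most $n$ rows. So, as in \cite[Lemma 2.2]{GIR96}, we can
replace the coefficients one at a time with elements of $\F$ and keep the minor
nonzero. By \eqref{eq:weak} the resulting matrix in $\bl d$ has rank exactly
$sd$. If $q\leq n$, replace each coefficient with the $g\times g$ matrix over
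$\F$ of multiplication by it. This gives a matrix in $\bl{gd}$ that represents
$A$ as an $\F$-linear map, and so has rank $sgd$.

In either case, run the search from Lemma~\ref{lem:incr} over $\F$ on the new
matrix; the search does not use $S$. If it stopped, we would obtain a pencil
$M+tZ$ of rank greater than $sd'$ over $\F(t)$. This contradicts
\eqref{eq:weak}, applied over $\E(t)$ to the span of $U'$. So the search yields
an $(n-s)$-shrunk subspace of $\F^n$, and $s=r$. \qed

\section{Reaching the bound of Derksen and Makam}\label{sec:dm}

One more deletion is possible if it is prepared with some care. As in
\cite{DM17}, the gain comes from a matrix of rank at least two in $\cB$.

\begin{proposition}
If $r\geq2$, then Theorem~\ref{thm:main} holds with $d\leq r-1$.
\end{proposition}

\begin{proof}
We may assume that the algorithm ended with $d=r$. Deleting a block row as in
Lemma~\ref{lem:reduce} leaves an $(r-1)\times r$ block matrix $P$ of rank at
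least $r(r-1)$.

Some $B_k$ or $B_k+B_l$ has rank at least two. Otherwise all the $B_k$ have rank
one, and any two share their image or their kernel. Then all share one image or
all share one kernel. So $\F^n$ or that kernel is $(n-1)$-shrunk, contrary to
$r\geq2$.

Start a block column with this matrix of rank at least two. While the block
column has rank less than $r$, its kernel has dimension greater than $n-r$, so
$\cB$ does not annihilate the kernel. Appending a suitable $B_k$ therefore raises
the rank. We reach rank at least $r$ with at most $r-1$ blocks. Pad with zero
blocks to get an $(r-1)\times r$ block matrix $Q$ whose first block column has
rank at least $r$.

By Fact~\ref{fact:line}, there is $t\in S$ such that $(1-t)P+tQ$ has rank at
least $r(r-1)$ and its first block column has rank at least $r$. Choose $r(r-1)$
independent columns, at least $r$ of them in the first block column. The other
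$r-1$ block columns contain at most $r(r-2)<(r-1)^2$ of them, so one contains at
most $r-2$. Deleting it leaves a matrix in $\bl{r-1}$ of rank at least
$r(r-1)-(r-2)=(r-1)^2+1$. By Lemma~\ref{lem:reg} and \eqref{eq:weak}, rounding
gives rank exactly $r(r-1)$. The bounds on operations and bit sizes follow as
before.
\end{proof}

\end{document}
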